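\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Antipodal splittings of the Boolean hypercube\\ from two cycles of length eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Potapov proved that for every odd $k\geq 3$ some Boolean hypercube can
be split into faces of codimension $k$ so that any two parallel faces
are antipodal. Equivalently, there is a non-2-DP-colorable $k$-uniform
hypergraph with $2^{k-1}$ edges. We give a short proof based on a
partition of the $4$-dimensional hypercube into two cycles. It also
shows that such a hypergraph exists on $2k-2$ vertices.
\end{abstract}

MSC 05C15, 05C65, 05C35

\section{Introduction}

We write $Q_2^n=\{0,1\}^n$ for the Boolean hypercube of dimension $n$.
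A face of codimension $k$ is obtained by fixing the values of $k$
coordinates. Two faces are parallel if they fix the same coordinates,
and antipodal if, in addition, all their fixed values are opposite. A
covering of $Q_2^n$ by exactly $2^k$ faces of codimension $k$ is
necessarily a partition, and it is called a $k$-splitting. A
$k$-splitting is antipodal if any two distinct parallel faces in it are
antipodal.

These objects arise from DP-colorings, which were introduced for graphs
by Dvo\v{r}\'ak and Postle \cite{DP} and for hypergraphs by Bernshteyn
and Kostochka \cite{BK}. A non-2-DP-colorable $k$-uniform hypergraph
has at least $2^{k-1}$ edges, and the hypergraphs attaining this bound
correspond to antipodal $k$-splittings. Bernshteyn and Kostochka showed
that the bound is attained for $k=3$ and is not attained for even $k$,
and they raised the question for the remaining odd $k$.

Potapov \cite{P} settled it by constructing an antipodal $k$-splitting
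for every odd $k\geq3$. His proof has two ingredients. One is a general
operation that substitutes a splitting for a balanced set of
coordinates of another splitting. The other is a $5$-splitting $E_5$ of
$Q_2^8$, given as a list of $32$ faces whose verification is left to
the reader.

We give a simpler proof of this theorem. The list of faces is replaced
by two cycles in $Q_2^4$, so that no pairs of faces have to be tested
for disjointness. The substitution is replaced by a Cartesian product.
We found the cycles by analyzing $E_5$, and the induction from $k$ to
$k+4$ also comes from \cite{P}, but no result of \cite{P} is used.
Section 2 contains the proof and shows that dimension $2k-2$ suffices.
In Section 3 we pass to hypergraphs.

\section{Antipodal splittings of a hypercube}

A face is written as a word over $\{0,1,*\}$ with asterisks in the free
coordinates. The concatenation $pa$ of two words is then the Cartesian
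product of the faces $p$ and $a$. A bar over a vertex or a face
exchanges the symbols $0$ and $1$.

It is enough to construct one face from each antipodal pair. For
$k\geq1$, a \emph{$k$-half} in $Q_2^n$ is a set $A$ of $2^{k-1}$
pairwise nonparallel faces of codimension $k$ such that, for every
$x\in Q_2^n$, some face of $A$ contains $x$ or $\overline{x}$. If $A$
is a $k$-half, then the $2^k$ faces $a,\overline{a}$ $(a\in A)$ cover
$Q_2^n$, and each of them is parallel only to its antipode. So they
form an antipodal $k$-splitting.

\begin{proposition}\label{cycles}
There are sets $P_0$ and $P_1$, each consisting of eight pairwise
nonparallel faces of codimension $4$ in $Q_2^6$, such that for every
$w\in Q_2^6$ one of these two sets covers both $w$ and $\overline{w}$.
\end{proposition}
Proof. The vertices of $Q_2^4$ are partitioned into two cycles:
\[
\begin{array}{c||c|ccc|c|ccc}
t   & 0    & 1    & 2    & 3    & 4    & 5    & 6    & 7\\ \hline
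C_0 & 0000 & 1000 & 1100 & 1110 & 1111 & 1101 & 0101 & 0100\\
C_1 & 0110 & 0111 & 0011 & 0001 & 1001 & 1011 & 1010 & 0010
\end{array}
\]
We use two features of this arrangement:
\begin{itemize}
\item[(a)] in each cycle, vertices $0$ and $4$ are antipodal;
\item[(b)] in each of the columns $1,2,3$, the two vertices are antipodal.
\end{itemize}
Edge $t$ of a cycle joins its vertices $t$ and $t+1 \pmod 8$. Write the
vertices of $Q_2^6$ as $(v,y_0,y_1)$ with $v\in Q_2^4$. For
$j\in\{0,1\}$ and $0\leq t\leq 7$ consider the face of codimension $4$
\[
p_{j,t}=\{(v,y_0,y_1):\ v \mbox{ is an end of edge $t$ of } C_j,\quad
y_j\equiv t \ (\mathrm{mod}\ 2)\}.
\]
These sixteen faces partition $Q_2^6$. Indeed, $v$ lies on exactly one
cycle $C_j$, where it is an end of one even and one odd edge, and $y_j$
selects one of the two. Put
\[
P_0=\{p_{j,t}: t\leq 3\},\qquad P_1=\{p_{j,t}: t\geq 4\}.
\]

By (a), edges $0,1,2,3$ of a cycle form a path that changes each of the
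four coordinates exactly once, and so do edges $4,5,6,7$. Moreover,
faces with different $j$ fix different coordinates $y_j$. Hence the
faces within each $P_i$ are pairwise nonparallel.

The set $P_0$ covers $(v,y_0,y_1)$ exactly when $v$ is in one of the
columns $1,2,3$, or $v$ is vertex $0$ of $C_j$ and $y_j=0$, or $v$ is
vertex $4$ of $C_j$ and $y_j=1$. The antipodal map preserves the first
case by (b) and exchanges the other two by (a). So the union of $P_0$
is invariant under this map, and therefore so is its complement, the
union of $P_1$. $\square$

\begin{proposition}\label{step}
Let $A_0$ and $A_1$ be $k$-halves in $Q_2^n$ such that no face of $A_0$
is parallel to a face of $A_1$. Then
\[
B=\{pa:\ p\in P_0,\ a\in A_0\}\cup\{pa:\ p\in P_1,\ a\in A_1\}
\]
is a $(k+4)$-half in $Q_2^{n+6}$.
\end{proposition}
Proof. Let $p\in P_i$ and $a\in A_i$. The face $pa$ has codimension
$k+4$, and its set of fixed coordinates determines $a$ and $i$, and
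then $p$. So $B$ consists of $16\cdot2^{k-1}=2^{k+3}$ pairwise
nonparallel faces. Given $(w,x)\in Q_2^6\times Q_2^n$, choose $i$ such
that $P_i$ covers both $w$ and $\overline{w}$. Since $A_i$ covers $x$
or $\overline{x}$, the set $B$ covers $(w,x)$ or
$(\overline{w},\overline{x})$. $\square$

\begin{theorem}[Potapov \cite{P}]\label{main}
For every odd $k\geq3$, some Boolean hypercube has an antipodal
$k$-splitting.
\end{theorem}
Proof. We construct a $k$-half for every odd $k\geq1$ by induction. The
single face $0$ is a $1$-half in $Q_2^1$. For $k=3$ take the four
pairwise nonparallel faces
\[
H=\{000{*},\ \ 01{*}0,\ \ {*}010,\ \ 1{*}00\}.
\]
If $x_1=x_2=x_3$, then the first face contains $x$ or $\overline{x}$.
Otherwise, replacing $x$ by $\overline{x}$ if necessary, assume that
$x_4=0$. In the cyclic word $x_1x_2x_3$ some $0$ is followed by a $1$,
so $x$ lies in one of the other three faces. Thus $H$ is a $3$-half.

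Now let $A$ be a $k$-half in $Q_2^m$. Place copies of $A$ on the first
$m$ and on the last $m$ coordinates of $Q_2^{2m}$, filling the other
coordinates with asterisks. These copies are $k$-halves, and no face of
one is parallel to a face of the other. Proposition \ref{step} gives a
$(k+4)$-half. $\square$

\medskip

The example $H$ and its verification are due to Bernshteyn and
Kostochka \cite{BK}, who also used copies on disjoint sets of
coordinates to avoid parallel faces. For $A_0=\{0{*}\}$ and
$A_1=\{{*}0\}$, Proposition \ref{step} recovers Potapov's splitting
$E_5$ up to an isometry, and for general $k$ it corresponds to
substituting for two coordinates of $E_5$.

The proof of Theorem \ref{main} is now complete. As in \cite{P}, its
induction more than doubles the dimension at each step. This can be
avoided by letting the two copies share most of their coordinates.

\begin{proposition}\label{dimension}
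For every odd $k\geq3$ there is a $k$-half, and hence an antipodal
$k$-splitting, in $Q_2^{2k-2}$.
\end{proposition}
Proof. Call two $k$-halves separated if they satisfy the hypothesis of
Proposition \ref{step}. We show that $Q_2^{2k}$ contains two separated
$k$-halves for every odd $k\geq1$. For $k=1$ take $\{0{*}\}$ and
$\{{*}0\}$. For $k=3$ place $H$ on the coordinates $1,2,3,4$ and on the
coordinates $3,4,5,6$.

Given two separated $k$-halves in $Q_2^{2k}$, Proposition \ref{step}
produces a $(k+4)$-half $B$ in $Q_2^{2k+6}$. Every face of $B$ fixes
exactly one of the coordinates $5$ and $6$. Insert two asterisks into
all words of $B$, either after position $6$ or after position $4$. This
gives two $(k+4)$-halves in $Q_2^{2k+8}$. They are separated, since the
faces of the first fix coordinate $5$ or $6$ and the faces of the
second fix neither.

The halves $B$ obtained along the way lie in dimension $2(k+4)-2$, so
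they prove the proposition for all odd values starting from $5$. For
$k=3$ use $H$. $\square$

\section{Hypergraphs that are not 2-DP-colorable}

Let $G$ be a $k$-uniform hypergraph on $\{1,\dots,n\}$ without multiple
edges. It is called 2-DP-colorable if, for every choice of maps
$\varphi_e:e\to\{0,1\}$, $e\in E(G)$, there is a coloring $x\in Q_2^n$
whose restriction to each edge $e$ differs from both $\varphi_e$ and
$\overline{\varphi_e}$.

\begin{corollary}
For every odd $k\geq3$, the minimum number of edges in a
non-2-DP-colorable $k$-uniform hypergraph is $2^{k-1}$. This minimum is
attained on $2k-2$ vertices.
\end{corollary}
Proof. Each edge excludes $2^{n-k+1}$ of the $2^n$ colorings, so at
least $2^{k-1}$ edges are needed. Conversely, take a $k$-half $A$ in
$Q_2^{2k-2}$ from Proposition \ref{dimension}. For each $a\in A$, let
the fixed coordinates of $a$ form an edge $e$, and let $\varphi_e$ be
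given by the fixed values. These $2^{k-1}$ edges are distinct because
the faces of $A$ are pairwise nonparallel. For every coloring $x$, some
$a\in A$ contains $x$ or $\overline{x}$. On the corresponding edge $e$,
the coloring $x$ coincides with $\varphi_e$ or with
$\overline{\varphi_e}$. $\square$

\end{document}
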